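\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\Delta}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\term}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Modular forms modulo $2$:\\ a direct computation of the order of nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a nonzero sum of odd powers of $\D=q+q^9+q^{25}+\cdots\in\F_2[[q]]$.
A theorem of Nicolas and Serre gives the order of nilpotence of $f$ under the
Hecke operators in terms of the binary digits of its exponents. The difficult
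step is to find the dominant terms of $T_3|\D^k$ and $T_5|\D^k$. We find both at
once, with no induction on $k$, from a geometric series and the parity of
binomial coefficients.
\end{abstract}

\section{Introduction}

Raise Jacobi's identity
$\prod_{n\geq1}(1-q^n)^3=\sum_{m\geq0}(-1)^m(2m+1)q^{m(m+1)/2}$ to the eighth
power. One finds that the discriminant $q\prod_{n\geq1}(1-q^n)^{24}$ reduces
modulo $2$ to
\begin{equation}\label{delta}
\D=\sum_{m\geq0}q^{(2m+1)^2}\in\F_2[[q]].
\end{equation}
The Hecke operators act on $\F_2[\D]$, the ring of modular forms modulo $2$ of
level $1$.

The order of nilpotence of this action was determined by Nicolas and Serre
\cite[Th.~5.1]{NS}; their result is Theorem~\ref{main} below. It rests on two
propositions, one for $T_3$ and one for $T_5$, which they obtain by long
inductions from the linear recurrences satisfied by the $T_p|\D^k$
(cf.\ \cite{Ni} for the details). Gerbelli-Gauthier \cite{GG} gave shorter
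proofs, again from the recurrences, and Monsky \cite[\S\S1--3]{Mo} simplified
her induction further in the case of $T_3$.

Here the inductions are replaced by one computation, valid for both operators.
We expand the series $\sum(T_p|\D^k)Y^{-k-1}$ in inverse powers of $\D+Y$. Each
term contributes at most one monomial to $T_p|\D^k$. A single inequality,
(\ref{key}), bounds all these monomials, and its case of equality picks out the
dominant one. For $p=5$ the expansion comes from the identity (\ref{identity}):
up to two negligible monomials, a multiple of the modular equation of level $5$
is the fourth power of that of level $3$.\footnote{The nearest precedent is
\cite[\S4]{Mo}, where a recurrence attached to $T_7$ in level $3$ is handled,
inductively, as the recurrence of $T_3$ with one negligible term added.}

We take for granted only the classical theory of level $1$ \cite[Ch.~VII]{Se}
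and Sturm's bound. The ingredients that come from the papers above are credited
where they occur, and are proved again.

\section{Preliminaries}

\subsection{The space $\cf$}

We write $\cf$ for the span of the odd powers of $\D$. By (\ref{delta}), the
series $\D^k$ involves only powers $q^n$ with $n\equiv k\pmod 8$. In particular,
an element of $\F_2[\D]$ lies in $\cf$ if and only if it involves only odd powers
of $q$. By the \emph{exponents} of $f\in\cf$ we always mean its exponents as a
polynomial in $\D$.

\subsection{Hecke operators}

For an odd prime $p$, the reduction modulo $2$ of the Hecke operator is
\begin{equation}\label{hecke}
T_p\Big|\sum c_nq^n=\sum c_{pn}q^n+\sum c_nq^{pn}.
\end{equation}
These operators commute. In characteristic $0$, the integral forms of weight
$12k$ have the basis $E_4^{3(k-j)}\D^j$, $0\leq j\leq k$, and the Eisenstein series
$E_4$ is congruent to $1$ modulo $2$. Hence $T_p|\D^k$ is a polynomial in $\D$ of
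degree at most $k$. Since (\ref{hecke}) takes odd series to odd series, $\cf$ is
stable under $T_p$. Finally, $T_p|\D$ is $0$ or $\D$, and its coefficient of $q$
vanishes because $p$ is not a square. Thus
\begin{equation}\label{kill}
T_p|\D=0.
\end{equation}

\subsection{The order of nilpotence}

For $f\neq0$ in $\cf$, let $g(f)$ be the least $g$ such that all products of $g$
operators $T_p$ ($p$ an odd prime, repetitions allowed) annihilate $f$. The
existence of such a $g$ is not assumed; it will be part of Theorem~\ref{main}.
We put $g(0)=-\infty$.

\section{Computing the $T_p|\D^k$: a generating series}

In this section and the next, $p$ is $3$ or $5$, and
$$F_p(X,Y)=(X+Y)^{p+1}+XY.$$
These polynomials, the following formula and its interpretation by power sums
come from \cite[\S3]{NS}.\footnote{The variable there is $t=1/Y$. In the arXiv
text, the terms $\D^3t$ and $\D^5t^5$ of the two denominators should read $\D t^3$
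and $\D t^5$.}

\begin{proposition}\label{gen}
In the ring $\F_2[\D]((1/Y))$ one has
$$\sum_{k\geq0}(T_p|\D^k)\,Y^{-k-1}=\frac{\D}{F_p(\D,Y)}.$$
\end{proposition}

\begin{proof}
We first check that $F_p(\D(q),\D(q^p))=0$. This series is the reduction of
$$(\D(q)+\D(q^p))^{p+1}+E_4^{3(p-1)}\D(q)\D(q^p),$$
a form of weight $12(p+1)$ on $\Gamma_0(p)$. Sturm's bound \cite[Th.~1]{St} says
that an integral form of weight $\kappa$ on $\Gamma_0(p)$ vanishes modulo $2$ if its
coefficients of index $\leq\kappa(p+1)/12$ are even. So it is enough to compare
the two summands modulo $2$ up to $q^{(p+1)^2}$. For $p=3$, both are
$q^4+q^{12}+O(q^{17})$. For $p=5$, the first is
$$(q^2+q^{10}+q^{18})(q^4+q^{20})+O(q^{37})=q^6+q^{14}+q^{30}+O(q^{37}),$$
and the second is $(q+q^9+q^{25})q^5+O(q^{37})$, which is the same.

Now replace $q$ by $\zeta q^{1/p}$, where $\zeta\in\overline{\F}_2$ and $\zeta^p=1$.
Since $F_p$ is symmetric, the $p$ series $\D(\zeta q^{1/p})$ are roots of
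$F_p(\D,Y)$, as is $\D(q^p)$. These $p+1$ series $y_0,\dots,y_p$ have distinct
leading terms, so $F_p(\D,Y)=\prod(Y-y_i)$. By (\ref{hecke}),
$\sum_iy_i^k=T_p|\D^k$. The left side of our formula is therefore
$\sum_i1/(Y-y_i)$, the logarithmic derivative of $F_p(\D,Y)$. As $p+1$ is even,
the derivative of $F_p(\D,Y)$ with respect to $Y$ is $\D$.
\end{proof}

\section{The Hecke operators $T_3$ and $T_5$}

\subsection{The code and the dominant exponent}

We recall the definitions of \cite[\S4]{NS}. For $k\geq0$, let
$S(k)\subset\{1,2,4,\dots\}$ be the set of powers of $2$ in the binary expansion
of $k$. Put $d=p-1$, so that $d$ is $2$ or $4$. The integer $n_p(k)$ is the one
whose binary digits are those of $k$ at the places $d,4d,16d,\dots$:
$$n_3(k)=\sum_{2\cdot4^i\in S(k)}2^i,\qquad
  n_5(k)=\sum_{4\cdot4^i\in S(k)}2^i\qquad(i\geq0).$$
The pair $(n_3(k),n_5(k))$ is the \emph{code} of $k$, and $h(k)=n_3(k)+n_5(k)$.
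An odd number is determined by its code.

We order $\mathbf{Q}^2$ by comparing first the sums of the two coordinates, and
then the second coordinates. This is a total order, compatible with addition.

\begin{definition}
The \emph{dominant exponent} of a nonzero $f\in\cf$ is its exponent $m$ of largest
code. We put $h(f)=h(m)$; this is the maximum of $h$ on the exponents of $f$.
For the zero form we put $h=-\infty$.
\end{definition}

Thus $h(f)\geq1$ for all $f\in\cf$ other than $0$ and $\D$.

\subsection{The weight of an integer}

The code ignores the units digit. We take that digit into account by defining
the \emph{weight} $w(k)\in\mathbf{Q}^2$ to be the code of $k$ if $k$ is even, and
the code plus $(0,\frac12)$ if $k$ is odd. Then $w(k)=\sum_{Q\in S(k)}w(Q)$, and
$w(1),w(2),w(4),\dots$ is the increasing sequence
$$(0,\tfrac12)<(1,0)<(0,1)<(2,0)<(0,2)<(4,0)<\cdots.$$
In particular,
\begin{equation}\label{four}
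w(4k)=2w(k)\qquad\text{for all }k\geq0.
\end{equation}

\begin{lemma}\label{carry}
One has $w(k+\ell)\leq w(k)+w(\ell)$, with equality if and only if $S(k)$ and
$S(\ell)$ are disjoint.
\end{lemma}

\begin{proof}
Each carry in the binary addition replaces two copies of a power $Q$ of $2$ by
one copy of $2Q$, and $w(2Q)<w(4Q)=2w(Q)$.
\end{proof}

\noindent[For the corresponding properties of $h$ and of the code, cf.\
\cite[\S4.2]{Ni} and \cite[\S2]{Mo}.]

\subsection{Expansion of the generating series}

Put $Z=\D+Y$. For integers $a,b,j\geq0$, we call
$$\term{a,b,j}=\frac{\D^aY^b}{Z^{j+1}}\in\F_2[\D]((1/Y))$$
a \emph{term}, and we call $w(j)-w(a)-w(b)$ its \emph{drop}. The \emph{principal}
terms are the $\term{s+1,s,4s+p}$, where $s\geq0$ is a multiple of $d$. For such
an $s$,
\begin{equation}\label{digits}
S(s+1)=\{1\}\sqcup S(s),\qquad S(4s+p)=\{1,d\}\sqcup4S(s),
\end{equation}
where $\sqcup$ denotes a union of disjoint sets. By (\ref{four}), every principal
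term has drop $w(d)$.

\begin{proposition}\label{expand}
The series $\D/F_p(\D,Y)$ is the sum of all the principal terms, each taken once,
and of a family of terms of drop $>w(d)$.
\end{proposition}

\noindent[The degrees in $Y$ of the terms tend to $-\infty$, so only finitely many
of them involve a given power of $Y$.]

\begin{proof}
For $p=3$, the geometric series gives
$$\frac{\D}{Z^4+\D Y}=\sum_{s\geq0}\term{s+1,s,4s+3}.$$
The terms with $s$ even are the principal ones. For $s$ odd, the drop is
$w(2)+w(1)+w(s)-w(s+1)$, which exceeds $w(2)$ by Lemma~\ref{carry}.

For $p=5$, we first change the denominator. Since $Z^2+Y^2=\D^2$, we have
\begin{equation}\label{identity}
(Z^6+\D Y)(Z^{10}+\D YZ^4+\D^2)=Z^{16}+\D^4Z^4+\D^3Y=Z^{16}+H,
\end{equation}
where $H=\D^4Y^4+\D^8+\D^3Y$. The geometric series now gives
\begin{equation}\label{five}
\frac{\D}{Z^6+\D Y}
=\Big(\term{1,0,5}+\term{2,1,11}+\term{3,0,15}\Big)\sum_{r\geq0}\frac{H^r}{Z^{16r}}.
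\end{equation}
The three terms in parentheses have drops $w(4)<w(8)<w(12)$.

Give a monomial $\D^\alpha Y^\beta$ the weight $w(\alpha)+w(\beta)$. If $Q$ is a power
of $2$, the monomials of $H^Q=(\D Y)^{4Q}+\D^{8Q}+\D^{3Q}Y^Q$ have weights
$$2w(4Q)=w(16Q),\qquad w(8Q),\qquad w(2Q)+w(4Q),$$
and the last two are smaller than the first. Multiply over $Q\in S(r)$. By
Lemma~\ref{carry}, $H^r$ is the sum of $(\D Y)^{4r}$, which has weight $w(16r)$, and
of monomials of smaller weight.

Let $\term{a,b,j}$ be one of the three terms in (\ref{five}), and let
$\D^\alpha Y^\beta$ be a monomial of $H^r$. Together they produce the term
$\term{a+\alpha,b+\beta,j+16r}$. Since $j<16$, we have $w(j+16r)=w(j)+w(16r)$, so
by Lemma~\ref{carry} its drop is at least
$$\big(w(j)-w(a)-w(b)\big)+\big(w(16r)-w(\alpha)-w(\beta)\big).$$
This exceeds $w(4)$ unless we have chosen $\term{1,0,5}$ and $(\D Y)^{4r}$. That
choice produces the principal term with $s=4r$.
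\end{proof}

\subsection{The dominant exponent of $T_3|f$ and of $T_5|f$}

The next statement combines Propositions 4.3 and 4.4 of \cite{NS}. Note that
$w(d)$ is $(1,0)$ for $p=3$, and $(0,1)$ for $p=5$.

\begin{proposition}\label{lower}
Let $p$ be $3$ or $5$, and let $m$ be the dominant exponent of a nonzero $f\in\cf$.

{\rm(i)} $h(T_p|f)\leq h(f)-1$.

{\rm(ii)} If $n_p(m)\geq1$, then $T_p|f\neq0$, and the code of its dominant exponent
is the code of $m$ minus $w(d)$.
\end{proposition}

\begin{proof}
(i) Let $k$ be an exponent of $f$. By Proposition~\ref{gen}, $T_p|\D^k$ is the sum
of the coefficients of $Y^{-k-1}$ in the terms of Proposition~\ref{expand}. Since
$Z^{-j-1}=\sum_{n\geq j}\binom nj\D^{n-j}Y^{-n-1}$, the term $\term{a,b,j}$ contributes
$$\binom{k+b}{j}\D^{a+t},\qquad t=k+b-j.$$
Now $\binom nj$ is odd exactly when $S(j)\subset S(n)$; this is Lucas's rule, which
one reads off from $(1+X)^n=\prod_{Q\in S(n)}(1+X^Q)$. So the contribution is nonzero
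exactly when $t\geq0$ and $S(k+b)=S(j)\sqcup S(t)$. In that case, two applications
of Lemma~\ref{carry} give
\begin{equation}\label{key}
\begin{split}
w(a+t)\leq w(a)+w(t)&=w(a)+w(k+b)-w(j)\\
&\leq w(k)-\big(w(j)-w(a)-w(b)\big).
\end{split}
\end{equation}
Every drop is at least $w(d)$. Hence all exponents of $T_p|f$ have weight at most
$w(m)-w(d)$. They are odd, like $m$, so (i) follows by adding the two coordinates.

(ii) It suffices to show that exactly one nonzero contribution has an exponent of
weight $w(m)-w(d)$. This weight is reached if and only if $k=m$, the term is a
principal term $\term{s+1,s,4s+p}$, and both inequalities in (\ref{key}) are
equalities. By Lemma~\ref{carry} and (\ref{digits}), we must therefore count the
pairs $s,t\geq0$, with $d\mid s$, such that
\begin{equation}\label{equal}
S(m)\sqcup S(s)=\{1,d\}\sqcup4S(s)\sqcup S(t),\qquad S(s)\cap S(t)=\varnothing.
\end{equation}
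As $s$ is even, these conditions force $S(s)\subset\{d\}\cup4S(s)$: each element of
$S(s)$ other than $d$ is four times another one. Hence
$S(s)=\{d,4d,\dots,4^{i-1}d\}$ for some $i\geq0$, the set being empty if $i=0$. For
this $s$ we have $\{d\}\sqcup4S(s)=S(s)\sqcup\{4^id\}$, and (\ref{equal}) is
equivalent to
$$S(m)=\{1,4^id\}\sqcup S(t),\qquad S(m)\cap\{d,4d,\dots,4^{i-1}d\}=\varnothing.$$
Since $m$ is odd, this says that $2^i$ is the smallest element of $S(n_p(m))$ and
that $t=m-1-4^id$. As $n_p(m)\geq1$, there is exactly one solution.
\end{proof}

\noindent\emph{Example.} Take $p=5$ and $f=\D^{21}$; the code of $21$ is $(0,3)$.
Two terms of (\ref{five}) contribute: the principal term $\term{1,0,5}$ gives
$\D^{17}$, and $\term{9,0,21}$ gives $\D^9$. So $T_5|\D^{21}=\D^{17}+\D^9$, with codes
$(0,2)>(2,0)$.

\section{Determination of the order of nilpotence}

From here on, $p$ is again an arbitrary odd prime.

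\begin{theorem}[Nicolas--Serre]\label{main}
Let $m$ be the dominant exponent of a nonzero $f\in\cf$. Then

{\rm(i)} $T_3^{n_3(m)}T_5^{n_5(m)}|f=\D$;

{\rm(ii)} $g(f)=h(f)+1$.
\end{theorem}

\begin{proof}
(i) By Proposition~\ref{lower}(ii), each factor $T_5$ lowers the second coordinate
of the dominant code by $1$, and each factor $T_3$ lowers the first by $1$. We end
with a nonzero element of $\cf$ whose dominant code is $(0,0)$, and $\D$ is the only
such element.

(ii) Part (i) exhibits a product of $h(f)$ operators which does not annihilate
$f$. To see that every product of $h(f)+1$ operators does, it is enough to prove
\begin{equation}\label{all}
h(T_p|f)\leq h(f)-1
\end{equation}
for all odd primes $p$ and all nonzero $f\in\cf$. As in \cite{NS}, we reduce to
$T_3$ and $T_5$ by commutativity. We may suppose $T_p|f\neq0$. By (i), there is a
product $U$ of $h(T_p|f)$ factors, each $T_3$ or $T_5$, such that
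$T_pU|f=UT_p|f=\D$. By (\ref{kill}), the form $U|f$ is neither $0$ nor $\D$.
Proposition~\ref{lower}(i) then gives
$$1\leq h(U|f)\leq h(f)-h(T_p|f),$$
which is (\ref{all}).
\end{proof}

The two corollaries drawn in \cite{NS} follow.

\begin{corollary}
If $p\equiv\pm1\pmod8$, then $g(T_p|f)\leq g(f)-2$ for every nonzero $f\in\cf$.
\end{corollary}

\begin{proof}
For odd $k$, the integer $h(k)$ is even exactly when $k\equiv\pm1\pmod8$. By
(\ref{delta}) and (\ref{hecke}), each exponent $j$ of $T_p|\D^k$ satisfies
$j\equiv pk\equiv\pm k\pmod8$. So $h(j)$ and $h(k)$ have the same parity, and
(\ref{all}) gives $h(j)\leq h(k)-2$. Apply this to each exponent $k$ of $f$.
\end{proof}

\begin{corollary}
The common kernel of $T_3$ and $T_5$ in $\cf$ is $\{0,\D\}$.
\end{corollary}

\begin{proof}
It contains $\D$ by (\ref{kill}). For $f\neq0,\D$, the product in
Theorem~\ref{main}(i) is nonempty and does not annihilate $f$.
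\end{proof}

\end{document}
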